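\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bX}{\bm{X}}
\newcommand{\ba}{\bm{\alpha}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cent}{C_{\mathrm{ent}}}
\newcommand{\cconc}{C_{\mathrm{con},p}}
\newcommand{\cfg}{C_{\mathrm{FG}}}
\DeclareMathOperator{\dv}{div}

\title[A short proof of concentration for systems with singular kernels]{A short proof of the concentration bound for stochastic systems with singular kernels}
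\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jackson and Zitridis showed that a controlled form of entropic propagation of chaos forces the empirical measure of a particle system to concentrate at the same exponential rate as an i.i.d.\ sample. This note gives a short proof of their theorem, with the same hypotheses and the same dependence of the constants. We apply the controlled estimate to one explicit solution, a Doob transform of the particle law, and check by the chain rule that it is an entropy solution. The proof uses no variational representation, no compactness argument for controlled equations and no smoothing of the kernel. It compares the particle law with the product law on every Borel set.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Stochastic particle systems}

Fix a time horizon $T>0$, vector fields $F,K:\T^d\to\R^d$ and a probability measure $\rho_0$ on the torus $\T^d$. We study $N$ particles $\bX=(X^1,\dots,X^N)$ which start from the law $\rho_0^{\otimes N}$ and are driven by independent Brownian motions:
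\begin{equation}\label{system}
dX^i_t=b^i(\bX_t)\,dt+\sqrt2\,dW^i_t,\qquad b^i(\bx)=F(x^i)+\frac1N\sum_{j\ne i}K(x^i-x^j).
\end{equation}
With $b=(b^1,\dots,b^N)$, the law $\rho^N_t$ of $\bX_t$ satisfies the Liouville equation
\begin{equation}\label{liouville}
\partial_t\rho^N+\dv(b\rho^N)-\Delta\rho^N=0,\qquad \rho^N_0=\rho_0^{\otimes N},
\end{equation}
on $\T^{dN}$. For large $N$ one compares it with $\ov\rho^N_t=\ov\rho_t^{\otimes N}$, where $\ov\rho$ solves the mean field equation
\begin{equation}\label{limit}
\partial_t\ov\rho+\dv\big(\ov\rho\,(F+K*\ov\rho)\big)-\Delta\ov\rho=0,\qquad \ov\rho_0=\rho_0.
\end{equation}
Let $H$ denote relative entropy and put $H_N=H/N$. Jabin and Wang \cite{JW} proved that $H_N(\rho^N_T|\ov\rho^N_T)=O(1/N)$ for a class of singular kernels, those with $K$ and $\dv K$ in $W^{-1,\infty}$, when $\ov\rho$ is positive and regular enough.

A finer question is how unlikely it is for the empirical measure $m^N_{\bX_T}=\frac1N\sum_i\delta_{X^i_T}$ to be far from $\ov\rho_T$ in the Wasserstein distance $\bd_p$, $1\le p<\infty$. The result of Fournier and Guillin \cite{FG} for independent samples suggests the bound
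\begin{equation}\label{concentration}
\bP\big[\bd_p(m^N_{\bX_T},\ov\rho_T)>\eps\big]\le \cconc\exp\big(-\cconc^{-1}a_p(\eps)N\big),\qquad \eps>0,
\end{equation}
where
\[
a_p(\eps)=\begin{cases}\eps^{2p},&p>d/2,\\ \eps^{2p}/\big(\log(2+1/\eps^p)\big)^2,&p=d/2,\\ \eps^d,&p<d/2.\end{cases}
\]
For regular kernels, concentration estimates have been proved by coupling \cite{BGV} and by functional inequalities \cite{DLR}. To reach singular kernels, Jackson and Zitridis \cite{JZ} add a measurable control $\ba=(\alpha^1,\dots,\alpha^N):[0,T]\times\T^{dN}\to\R^{dN}$ to the drift,
\begin{equation}\label{controlled}
\partial_tf+\dv\big((b+\ba)f\big)-\Delta f=0,
\end{equation}
and leave the initial law $f_0$ free. They show that \eqref{concentration} follows from a controlled version of the estimate of Jabin and Wang, namely
\begin{equation}\label{controlledest}
H_N(f_T|\ov\rho^N_T)\le H_N(f_0|\ov\rho^N_0)+\cent\bigg(\frac1N+\frac1{4N}\int_0^T\!\!\int_{\T^{dN}}|\ba|^2\,df_t\,dt\bigg),
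\end{equation}
where $|\ba|^2=\sum_i|\alpha^i|^2$.

\subsection{Our results}

We give a new proof of \cite[Theorem 1.1]{JZ}. The statement below is that theorem, together with the intermediate inequality \eqref{comparison}.

\begin{theorem}\label{thm.main}
Let $K$ and $F$ be bounded, let $\rho_0$ have a bounded density, and let $\ov\rho$ be a solution of \eqref{limit}. Assume that, for some $\cent\ge1$, the estimate \eqref{controlledest} holds for every control $\ba$ and every entropy solution $f$ of \eqref{controlled} (Definition \ref{def.entropy}). Then
\begin{equation}\label{comparison}
\rho^N_T(A)\le 4e^2\,\ov\rho^N_T(A)^{1/\cent}\qquad\text{for every Borel set }A\subset\T^{dN}.
\end{equation}
Consequently, for each $p\in[1,\infty)$, the bound \eqref{concentration} holds with $\cconc=C_{d,p}\cent$, where $C_{d,p}$ depends only on $d$ and $p$.
\end{theorem}

The difficulty is that \eqref{controlledest} is assumed only for entropy solutions. The proof in \cite{JZ}, which is the only one we know of, bounds $-\log\rho^N_T(A)$ from below by the least cost of an entropy solution with $f_T(A)=1$. It begins with a smooth kernel and a penalized terminal constraint, and uses the Bou\'e--Dupuis formula, a mimicking theorem and a Hamilton--Jacobi equation. It then removes the penalization by compactness, which requires convergence of the costs in order to preserve the entropy inequality. A second limit removes the smoothing of the kernel.

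We avoid these steps by two observations. First, it is enough to send \emph{half} of the mass into $A$. We therefore solve the linear backward equation
\begin{equation}\label{backward}
\partial_th+\Delta h+b\cdot Dh=0,\qquad h_T=g,
\end{equation}
with $g=\frac12+\frac12\one_A/\rho^N_T(A)$, and set
\begin{equation}\label{doob}
f=h\rho^N,\qquad \ba=2\,Dh/h.
\end{equation}
Then $h\ge\frac12$, so the control is in $L^2$. Second, for a bounded drift both $h$ and $\rho^N$ are bounded and have square integrable gradients. So does their product, and this is enough to differentiate its entropy directly.

\begin{remark}
The construction \eqref{doob} is Doob's $h$-transform \cite{Doob}. Its role as an optimal control, and the identity between its cost and a relative entropy, are classical: see Jamison \cite{Jamison}, Fleming \cite{Fleming}, F\"ollmer \cite{Follmer} and especially Dai Pra \cite{DaiPra}. For smooth data, $\ba$ is also the optimal feedback in Step 1 of the proof of \cite[Proposition 3.1]{JZ}. Deriving concentration by testing an entropy inequality on a conditioned measure is an idea of Marton \cite{Marton}, and the reduction to \cite{FG} is taken from \cite{JZ}. Inequalities of the form \eqref{comparison} are familiar consequences of bounds on R\'enyi divergence \cite{ACD}. Zhang \cite{Zhang} combines one with \cite{FG} for low-dimensional marginals of stationary systems with smooth, weak interactions. Our contribution is the use of the two observations above to shorten the proof.
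\end{remark}

\begin{remark}
The norms of $K$, $F$ and $\rho_0$ serve only to justify identities and do not enter the constants. This is what allows Jackson and Zitridis to pass to $W^{-1,\infty}$ kernels by mollification in \cite[Proposition 1.6]{JZ}. We do not revisit that application. The proof below is unchanged if $H_N(f_0|\ov\rho^N_0)$ in \eqref{controlledest} is also multiplied by $\cent$, which is the form that Gronwall's inequality naturally gives.
\end{remark}

\section{Notation and Preliminaries}

\subsection{Notation and some definitions}

From now on $N$ is fixed, $K$ and $F$ are bounded and Borel, and $\rho_0$ has a bounded density. We write $M=\T^{dN}$ and $\rho=\rho^N$, but keep the symbol $\rho^N_0$ for the initial law on $M$. Measures are identified with their densities. Unmarked integrals are over $M$ with respect to Lebesgue measure, which has mass one, and $D$ is the spatial gradient. We set $H(\mu|\nu)=\int\log\frac{d\mu}{d\nu}\,d\mu$ if $\mu\ll\nu$, and $H(\mu|\nu)=+\infty$ otherwise. Also $H(f)=\int f\log f$.

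The pairing of $H^{-1}=H^{-1}(M)$ with $H^1=H^1(M)$ is written $\langle\cdot,\cdot\rangle$. We work in the usual energy space
\[
\cE=\big\{u\in L^2(0,T;H^1):\ \partial_tu\in L^2(0,T;H^{-1})\big\}\subset C([0,T];L^2).
\]

The notion of solution is that of \cite[Definition 2.2]{JZ}.

\begin{definition}\label{def.entropy}
Fix a bounded vector field $V$ on $\T^d$ with $\dv V=\dv K$. An \emph{entropy solution} of \eqref{controlled} is a continuous curve $(f_t)_{0\le t\le T}$ of absolutely continuous probability measures on $M$ which solves \eqref{controlled} in distributions, has a weak gradient $Df_t$ for a.e.\ $t$, and satisfies, for all $t\in[0,T]$,
\begin{equation}\label{entineq}
H(f_t)+\int_0^t\!\!\int\frac{|Df|^2}{f}\le H(f_0)+\frac1N\sum_{i,j=1}^N\int_0^t\!\!\int\big(\alpha^i+F(x^i)+V(x^i-x^j)\big)\cdot D_{x^i}f.
\end{equation}
Here $|Df|^2/f=0$ on $\{f=0\}$.
\end{definition}

If $\ba$ and $Df$ are in $L^2((0,T)\times M)$, then for every choice of $V$
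\begin{equation}\label{VtoK}
\text{the right-hand side of \eqref{entineq} equals}\quad H(f_0)+\int_0^t\!\!\int(b+\ba)\cdot Df.
\end{equation}
Indeed, as functions of $x^i$, the fields $(V-K)(x^i-x^j)$ for $j\ne i$ and the constant $V(0)$ are bounded and divergence free. They therefore integrate to zero against $D_{x^i}f$.

\subsection{Preliminary Results}

We quote three standard results. The first is the theorem of Fournier and Guillin \cite[Theorem 2]{FG} on the torus.\footnote{Identify $\T^d$ with $[0,1)^d$, which can only increase distances, and take $x=\eps^p$ in that theorem. Its exponential moment condition holds with exponent $\max\{2p,d\}$, uniformly in $m$.} There is $\cfg\ge1$, depending only on $d$ and $p$, such that for every probability measure $m$ on $\T^d$ and all $\eps>0$,
\begin{equation}\label{fg}
m^{\otimes N}\big(\{\bx:\bd_p(m^N_{\bx},m)>\eps\}\big)\le\cfg\exp\big(-\cfg^{-1}a_p(\eps)N\big).
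\end{equation}
The second is the inequality $\int\psi\,d\mu\le H(\mu|\nu)+\log\int e^\psi d\nu$ for probability measures $\mu,\nu$ and bounded Borel $\psi$, a consequence of Jensen's inequality. For $\psi=\lambda\one_A$ it gives
\begin{equation}\label{event}
\lambda\,\mu(A)\le H(\mu|\nu)+\log\big(1+e^\lambda\nu(A)\big).
\end{equation}
The third is a case of J.-L.~Lions' existence theorem \cite[Theorem 10.9]{Brezis}. If $c$ is a bounded vector field on $M$ and $S\in L^2(0,T;H^{-1})$, then $\partial_tu=\Delta u+c\cdot Du+S$ has a solution $u\in\cE$ for every initial value in $L^2$.

The next two lemmas are also standard, and we include their proofs for completeness.

\begin{lemma}[Chain rule]\label{lem.chain}
Let $u=(u^1,\dots,u^k)\in\cE^k$ and $\varphi\in C^\infty(M)$, and let $\Phi\in C^1(\R^k)$ have a Lipschitz gradient. Then $t\mapsto\int\varphi\,\Phi(u_t)$ is absolutely continuous on $[0,T]$, and
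\[
\frac{d}{dt}\int\varphi\,\Phi(u)=\sum_{l=1}^k\big\langle\partial_tu^l,\ \varphi\,\partial_l\Phi(u)\big\rangle .
\]
The same holds if $u$ takes values in a compact set and $\Phi$ is smooth near that set.
\end{lemma}

\begin{proof}
The formula, integrated between two times, holds for the spatial mollifications $u^\delta$ by the ordinary chain rule. As $\delta\to0$, we have $u^\delta_t\to u_t$ in $L^2$ for each $t$, and $\partial_tu^\delta\to\partial_tu$ strongly in $L^2(0,T;H^{-1})$. The functions $\varphi\,\partial_l\Phi(u^\delta)$ converge to $\varphi\,\partial_l\Phi(u)$ in $L^2((0,T)\times M)$ and are bounded in $L^2(0,T;H^1)$, so they converge weakly in the latter space. Both sides thus pass to the limit. For the last assertion, multiply $\Phi$ by a cutoff.
\end{proof}

\begin{lemma}\label{lem.linear}
\textup{(i)} The law $\rho$ of \eqref{system} is a bounded element of $\cE$, and for a.e.\ $t$,
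\begin{equation}\label{weakrho}
\langle\partial_t\rho,\psi\rangle=\int(b\rho-D\rho)\cdot D\psi,\qquad\psi\in H^1.
\end{equation}
\textup{(ii)} For every bounded Borel $g:M\to\R$ there is $h\in\cE$ with $h_T=g$ and $\inf g\le h\le\sup g$ such that, for a.e.\ $t$,
\begin{equation}\label{weakh}
\langle\partial_th,\psi\rangle=\int Dh\cdot(D\psi-b\psi),\qquad\psi\in H^1.
\end{equation}
\end{lemma}

\begin{proof}
(i) Let $G_t$ be the heat kernel on $M$, so that $\|DG_t\|_{L^1}\le Ct^{-1/2}$. It\^o's formula for $s\mapsto(G_{t-s}*\varphi)(\bX_s)$, with $\varphi$ smooth, gives
\[
\rho_t=G_t*\rho^N_0-\int_0^t\dv\big(G_{t-s}*(b\rho_s)\big)\,ds.
\]
In particular $\rho_t$ has a density. Regard the right-hand side as a map acting on the curve $\rho$. For both $q=1$ and $q=\infty$, its Lipschitz constant in the norm $\operatorname{ess\,sup}_te^{-\gamma t}\|\rho_t\|_{L^q}$ is at most $C\|b\|_\infty\int_0^\infty e^{-\gamma s}s^{-1/2}ds$, which is less than one for large $\gamma$. The fixed point for $q=\infty$ is also the unique fixed point for $q=1$, so $\rho$ is bounded. Hence $\rho$ solves the heat equation with source $S=-\dv(b\rho)\in L^2(0,T;H^{-1})$. Comparing Fourier coefficients shows that it equals the solution in $\cE$ given by Lions' theorem.

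(ii) Lions' theorem, with time reversed, gives $h\in\cE$ satisfying \eqref{weakh} and $h_T=g$. Let $\Phi(z)=\frac12\operatorname{dist}(z,[\inf g,\sup g])^2$ and $v=\Phi'(h)$, so that $\Phi(h)=v^2/2$ and $Dv=\one_{\{v\ne0\}}Dh$. By Lemma \ref{lem.chain},
\[
\frac12\frac d{dt}\int v^2=\int Dv\cdot(Dv-bv)\ge-\frac14\|b\|_\infty^2\int v^2 .
\]
Since $v_T=0$, Gronwall's inequality gives $v=0$.
\end{proof}

\section{Proof of the main result}

We first show that \eqref{doob} is an entropy solution and compute its cost.

\begin{proposition}\label{prop.doob}
Let $g$ be a bounded Borel function on $M$ with $\inf g>0$ and $\int g\,d\rho_T=1$. Then there are a control $\ba$ and an entropy solution $f$ of \eqref{controlled} such that $f_T=g\rho_T$ and
\begin{equation}\label{cost}
H(f_0|\rho^N_0)+\frac14\int_0^T\!\!\int|\ba|^2f=\int g\log g\,d\rho_T .
\end{equation}
\end{proposition}

\begin{proof}
Take $h$ from Lemma \ref{lem.linear}, and put $f=h\rho$ and $\ba=2Dh/h$. Since $\rho$, $h$ and $1/h$ are bounded, $f$ is bounded and belongs to $C([0,T];L^2)\cap L^2(0,T;H^1)$, and $\ba\in L^2((0,T)\times M)$.

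Let $\Psi$ be smooth on $(0,\infty)$ and let $\varphi\in C^\infty(M)$. Lemma \ref{lem.chain} for the pair $(\rho,h)$, together with \eqref{weakrho} and \eqref{weakh}, gives
\begin{align}
\frac d{dt}\int\varphi\,\rho\,\Psi(h)
&=\int(b\rho-D\rho)\cdot D\big(\varphi\Psi(h)\big)+\int Dh\cdot\Big(D\big(\varphi\rho\Psi'(h)\big)-b\,\varphi\rho\Psi'(h)\Big)\nonumber\\
&=\int D\varphi\cdot\Big(\Psi(h)(b\rho-D\rho)+\rho\Psi'(h)Dh\Big)+\int\varphi\,\rho\,\Psi''(h)|Dh|^2.\label{key}
\end{align}
In the second line, the terms $\pm\varphi\Psi'(h)(b\rho-D\rho)\cdot Dh$ have cancelled.

\medskip\noindent
\textit{Step 1 (the equation).} Take $\Psi(z)=z$ in \eqref{key}. Since $\ba f=2\rho Dh$ and $Df=hD\rho+\rho Dh$, we get
\begin{equation}\label{weakf}
\frac d{dt}\int\varphi f=\int D\varphi\cdot\big((b+\ba)f-Df\big).
\end{equation}
Thus $f$ solves \eqref{controlled} in distributions. The choice $\varphi=1$ shows that every $f_t$ has mass $\int g\,d\rho_T=1$. The field $(b+\ba)f-Df$ is square integrable, so $f\in\cE$.

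\medskip\noindent
\textit{Step 2 (the cost).} Take $\varphi=1$ and $\Psi(z)=z\log z$ in \eqref{key}. Then
\[
\frac d{dt}\int\rho\,h\log h=\int\rho\,\frac{|Dh|^2}{h}=\frac14\int|\ba|^2f .
\]
Integrating over $[0,T]$ gives \eqref{cost}, because $\int h_0\log h_0\,d\rho^N_0=H(f_0|\rho^N_0)$.

\medskip\noindent
\textit{Step 3 (the entropy inequality).} For $\eta>0$ let $\Phi_\eta(z)=(z+\eta)\log(z+\eta)$. By Lemma \ref{lem.chain} and \eqref{weakf}, for every $t\in[0,T]$,
\[
\int\Phi_\eta(f_t)+\int_0^t\!\!\int\frac{|Df|^2}{f+\eta}=\int\Phi_\eta(f_0)+\int_0^t\!\!\int\frac f{f+\eta}\,(b+\ba)\cdot Df .
\]
Let $\eta\downarrow0$, and recall that $Df=0$ a.e.\ on $\{f=0\}$. Monotone convergence applies to the second term. Dominated convergence applies to the others, since $f$ is bounded and $(b+\ba)\cdot Df$ is integrable. By \eqref{VtoK}, the limit is \eqref{entineq}, with equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
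Let $A$ be a Borel set and put $r=\rho^N_T(A)$. We may assume $r>0$. Apply Proposition \ref{prop.doob} with
\[
g=\frac12+\frac{\one_A}{2r}.
\]
The resulting entropy solution has $f_T(A)\ge\frac12$. By convexity of $z\log z$, its cost \eqref{cost} is at most $\frac12\log\frac1r$. Now multiply \eqref{controlledest} by $N$. Since $\ov\rho^N_0=\rho^N_0$ and $\cent\ge1$, we obtain
\[
H(f_T|\ov\rho^N_T)\le L,\qquad\text{where }L=\cent\Big(1+\frac12\log\frac1r\Big).
\]
Inequality \eqref{event}, with $\mu=f_T$, $\nu=\ov\rho^N_T$ and $\lambda=2L+2\log2$, then yields
\[
L+\log2\le L+\log\big(1+e^\lambda\,\ov\rho^N_T(A)\big).
\]
Hence $\ov\rho^N_T(A)\ge e^{-\lambda}=\frac14(r/e^2)^{\cent}$, which implies \eqref{comparison}.

Finally, take $A=\{\bx:\bd_p(m^N_{\bx},\ov\rho_T)>\eps\}$. By \eqref{comparison} and \eqref{fg} with $m=\ov\rho_T$,
\[
\bP\big[\bd_p(m^N_{\bX_T},\ov\rho_T)>\eps\big]\le4e^2\cfg\exp\Big(-\frac{a_p(\eps)N}{\cfg\cent}\Big).
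\]
This proves \eqref{concentration} with $\cconc=C_{d,p}\cent$ and $C_{d,p}=4e^2\cfg$.
\end{proof}

\end{document}
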